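# A short proof of well-posedness for the Einstein–massless Vlasov system in spherical symmetry with a reflecting conformal boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Moschidis' well-posedness theorem for the spherically symmetric Einstein–massless Vlasov system with $\Lambda<0$, with data on a future light cone and a reflecting boundary condition at conformal infinity $\mathcal I$. The solution comes from a single iteration, which involves only radial ordinary differential equations and one transport equation. It is smooth in the whole spacetime. It is also smooth up to $\mathcal I$ if the initial Vlasov field vanishes to infinite order in the null directions tangent to $\mathcal I$. We show that smoothness up to $\mathcal I$, which the original statement asserts for all data, can fail otherwise. Our estimates also give a short proof of Moschidis' continuation criterion at the axis, with the threshold $2m/r<1/3$ in place of a small constant.

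## 1 Introduction

An asymptotically Anti-de Sitter (AdS) spacetime has a timelike conformal infinity $\mathcal I$. Its evolution is therefore determined by initial data only together with a boundary condition. Friedrich [7] solved the resulting initial-boundary value problem in vacuum. For a Klein–Gordon field in spherical symmetry, it was solved by Holzegel–Smulevici [10] and, for more general boundary conditions, by Holzegel–Warnick [11].

This paper concerns the Einstein–massless Vlasov system
$$\mathrm{Ric}-\tfrac12Rg+\Lambda g=8\pi T[f],\qquad f\ge0\ \text{ is constant along the null geodesic flow}.\tag{1.1}$$
Moschidis [14] developed the spherically symmetric characteristic initial-boundary value problem for (1.1) as the basis for his proof of the instability of AdS [15]. We will give shorter proofs of his well-posedness theorem and of his continuation criterion at the axis. The other continuation criteria of [14], and its Cauchy stability theorem, will not be considered.

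### 1.1 Statement of the main results

We write $g=-\Omega^2du\,dv+r^2g_{\mathbb S^2}$. Precise definitions are given in Section 3.

#### 1.1.1 Well-posedness for smoothly compatible data

**Theorem 1.1.** *Let $\Lambda<0$. Every smoothly compatible initial data set on $\{u=0\}$ with bounded support in phase space has a unique maximal future development satisfying the reflecting boundary condition on $\mathcal I$. This development is smooth, including on the axis. Up to $\mathcal I$, the functions $1/r$ and $\Omega^2/r^2$ are $C^2$ and $f$ is Lipschitz.*

*If $f|_{u=0}$ vanishes to infinite order at the null directions tangent to $\mathcal I$, the same holds in the class of developments which are smooth up to $\mathcal I$.*

This is Theorem 1.1 of [14], with one difference. The detailed version there (Theorem 4.1) asserts smoothness up to $\mathcal I$ for all data, in a step whose details are omitted. We do not prove that assertion, and Appendix A gives a counterexample to it. The data used in [15] vanish near $\mathcal I$ and are unaffected.

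#### 1.1.2 A continuation criterion at the axis

**Theorem 1.2.** *A smooth spherically symmetric solution of (1.1), with bounded support in phase space initially, extends smoothly past any future endpoint of the axis at which $\limsup 2m/r<1/3$.*

See Theorem 5.1 for the precise statement. In [14, Theorem 5.1], the threshold is a small constant, and $1/3$ is reached only if the angular momenta are bounded away from zero. Criteria of this type go back to Christodoulou [5]; see [1, 12] for other matter models, and [2, 6] for Vlasov matter away from the axis.

### 1.2 The method and earlier work

The existence proof in [14] iterates nonlinear wave equations in three regions. It uses third derivatives of $r$ near the axis and a decomposition in angular momentum further out. Our proof rests on three observations.

- Smooth compatibility provides an approximate solution, whose error is small in every $C^k$ near the cone. Solving for a correction which vanishes to infinite order on the cone is Rendall's device [17].
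- With $r$ as a coordinate, the metric is determined by radial ordinary differential equations, those of Misner–Sharp [13]. Our reduced system is a tilted version of that of Rein–Rendall [16]. We integrate inwards from the cone, remove the resulting mass defect at the axis by a cut-off, and show afterwards that the defect is zero.
- The Vlasov field is estimated, everywhere at once, by commuting with vector fields tangent to $\mathcal I$ and to the grazing set. The role of this set in kinetic boundary problems is known from Guo [8]; see also [9].

Characteristic problems for Vlasov matter were also studied in [3] and, for data which are trivial near the vertex, in [4]. The first estimates in our proof of Theorem 1.2 are those of [14], which we reprove. The successive particle counting arguments of [14] are then replaced by one application of the Cauchy–Schwarz inequality.

### 1.3 Outline of the paper

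- Sections 2 and 3 set up the equations and the initial-boundary value problem.
- Section 4 proves Theorem 1.1, and Section 5 proves Theorem 1.2.
- Appendix A contains the counterexample. It is not used in the proofs.

## 2 Spherically symmetric spacetimes and the Einstein–massless Vlasov system

### 2.1 The equations in double null coordinates

Define the renormalised Hawking mass $m$ and the functions $A,\varphi$ by
$$A=g(\nabla r,\nabla r)=1-\frac{2m}r-\frac\Lambda3r^2,\qquad \varphi=\frac m{r^2}-\frac\Lambda3r .$$
On the two-dimensional quotient, with traces taken there, the Einstein equations and their contraction with $\nabla r$ read
$$\nabla^2r=\varphi g-4\pi r\,(T-g\operatorname{tr}T),\tag{2.1}$$
$$dm=\theta\doteq4\pi r^2(T-g\operatorname{tr}T)(\nabla r,\cdot).\tag{2.2}$$
Put $z=1/r$ and $V=\Omega^2/r^2$. The full Einstein equations give
$$\partial_u\partial_v\log V=-\tfrac12V(1-6mz)-24\pi T_{uv},\qquad \partial_u\partial_vz=-\tfrac12Vz(1-3mz)-4\pi zT_{uv},\tag{2.3}$$
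$$\partial_v\Big(\frac{\partial_vz}V\Big)=\frac{4\pi z}VT_{vv},\qquad \partial_vm=\frac{8\pi r^2}V\big(T_{vv}\,\partial_uz-T_{uv}\,\partial_vz\big),\tag{2.4}$$
and (2.4) with $u,v$ interchanged. A null geodesic has a conserved angular momentum $l$, and
$$\Omega^2p^up^v=\frac{l^2}{r^2},\qquad T_{ab}=\frac{2\pi}{r^2}\iint p_ap_b\,f\,\frac{dp^u}{p^u}\,l\,dl\quad(a,b\in\{u,v\}).\tag{2.5}$$
In the time $(u+v)/2$ and position $x=(v-u)/2$, the geodesic flow has Hamiltonian $(p_x^2+l^2V)^{1/2}$.

### 2.2 The reduced system

Let $(t,r)$ be coordinates with spacelike slices $\{t=\text{const}\}$. The metric is described by the orthonormal frame
$$n=N^{-1}\partial_t+U\partial_r,\qquad e=\Gamma\partial_r,\qquad \Gamma=\sqrt{A+U^2}>0 .$$
Write a null vector as $p=\epsilon n+we+p^\perp$. For $\omega\in\mathbb S^2$, put $\mathbf x=r\omega$ and $\mathbf w=w\omega+p^\perp\in\mathbb R^3$, so that $\epsilon=|\mathbf w|$ and $l=|\mathbf x\times\mathbf w|$. We identify $T$ with the moments
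$$(\rho,\mathbf J,\mathbf S)=\int\Big(\epsilon,\ \mathbf w,\ \frac{\mathbf w\otimes\mathbf w}\epsilon\Big)f\,d\mathbf w,\qquad j=\mathbf J\cdot\omega,\quad P=\mathbf S(\omega,\omega).$$
These do not involve the metric.

We regard $U(t,r)$ as a prescribed gauge function. The *reduced system* for $(m,N,f)$ is
$$\partial_rm=4\pi r^2(\rho+Uj/\Gamma),\tag{2.6}$$
$$\Gamma^2\partial_rN=\partial_tU+N(U\partial_rU+\varphi+4\pi rP),\tag{2.7}$$
$$Xf\doteq\partial_tf+N\Big(U+\frac{\Gamma w}\epsilon\Big)\partial_rf+\Big(\frac{N\Gamma l^2}{\epsilon r^3}-\Gamma\epsilon\,\partial_rN-NKw\Big)\partial_wf=0,\tag{2.8}$$
where $f=f(t,r,w,l)$ and $K=\partial_rU-4\pi rj/\Gamma$. In $X$, we always replace $\partial_rN$ by its value from (2.7). Thus $X$ depends only on the undifferentiated quantities $(m,N,T)$. We have not displayed the angular part of the geodesic spray, which annihilates spherically symmetric functions.

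Solutions of (1.1) satisfy this system. Indeed, (2.6) is the $e$-component of (2.2), and (2.7) is the $(n,n)$-component of (2.1). The $(n,e)$-component says that $K=g(\nabla_en,e)$, which makes $X$ the geodesic spray. The converse depends on one constraint.

**Lemma 2.1.** *If (2.7) and (2.8) hold, the components of the one-form $\zeta=dm-\theta$ satisfy*
$$\partial_t\zeta_r-\partial_r\zeta_t=4\pi rj\,\Gamma^{-3}(NA\zeta_r-U\zeta_t).\tag{2.9}$$
*If moreover $\zeta=0$, then $(g,f)$ solves the Einstein–Vlasov equations.*

*Proof.* Let $\alpha=e(\log N)$ and $K'=g(\nabla_en,e)$, so that $[n,e]=\alpha n-K'e$. Applied to $r$, this gives $n\Gamma+K'\Gamma-\alpha U=eU$. Let a hat denote multiplication by $4\pi r^2$. Integrating (2.8) against $\epsilon$ and $w$, we obtain
$$n\hat\rho+e\hat\jmath+K(\hat\rho+\hat P)+2\alpha\hat\jmath+\tfrac Ur(\hat\rho-\hat P)=0,$$
$$n\hat\jmath+e\hat P+\alpha(\hat\rho+\hat P)+2K\hat\jmath-\tfrac\Gamma r(\hat\rho-\hat P)=0 .$$
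Since $\theta(e)=\Gamma\hat\rho+U\hat\jmath$ and $\theta(n)=-U\hat P-\Gamma\hat\jmath$, it follows that
$$d\theta(n,e)=(\hat\rho+\hat P)(eU-\Gamma K)+\hat\jmath\,\big[(nU-\alpha\Gamma)+(e\Gamma-UK)+U(K'-K)\big].$$
By the definition of $K$, (2.7) and $\Gamma\,d\Gamma=U\,dU+\varphi\,dr-dm/r$,
$$eU-\Gamma K=\frac{\hat\jmath}r,\quad nU-\alpha\Gamma=-\varphi-\frac{\hat P}r,\quad e\Gamma-UK=\varphi-\frac{\hat\rho}r-\frac{\zeta(e)}{r\Gamma},\quad K'-K=\frac{\zeta(n)}{r\Gamma^2}.$$
Hence $d\zeta(n,e)=\hat\jmath\,(\Gamma\zeta(e)-U\zeta(n))/(r\Gamma^2)$, which is (2.9).

If $\zeta=0$, then $K'=K$. So $f$ solves the Vlasov equation of $g$, and $T$ is divergence free. The $(n,n)$- and $(n,e)$-components of (2.1) hold, and (2.2) gives the third. The angular equation follows from the Bianchi identity, since $dr\neq0$. ∎

### 2.3 The reduced system near the axis and near $\mathcal I$

We will always have $U=0$ near $r=0$ and near $r=\infty$.

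Near the axis, put $\mu=m/r^3$ and $\gamma=(\Gamma-1)/r^2=-(2\mu+\Lambda/3)/(1+\Gamma)$. For $m|_{r=0}=0$, equations (2.6) and (2.7) become
$$\mu=4\pi\int_0^1y^2\rho(t,y\mathbf x)\,dy,\qquad \nabla_{\mathbf x}\log N=\Gamma^{-2}\big((\mu-\tfrac\Lambda3)\mathbf x+4\pi\mathbf S\mathbf x\big).\tag{2.10}$$
The trajectories of $X$ are given by
$$\dot{\mathbf x}=\frac N\epsilon\big(\mathbf w+\gamma(\mathbf x\cdot\mathbf w)\mathbf x\big),\qquad 
\dot{\mathbf w}=\frac{N\gamma}\epsilon\big(\epsilon^2\mathbf x-(\mathbf x\cdot\mathbf w)\mathbf w\big)-\Gamma\epsilon\nabla_{\mathbf x}N+\frac{4\pi N}\Gamma(\mathbf J\cdot\mathbf w)\mathbf x .$$

Near $\mathcal I$, put $\bar N=zN$, $b=z\Gamma$, $\bar{\mathbf w}=r\mathbf w$ and $\bar T=r^4T$. Then $b^2=-\frac\Lambda3+z^2-2mz^3$ and $\bar\epsilon^2=\bar w^2+l^2$, while
$$\partial_zm=-4\pi\bar\rho,\qquad \partial_z\log\bar N=b^{-2}\big(z-3mz^2-4\pi z^3\bar P\big),\tag{2.11}$$
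$$X=\partial_t-\bar Nb\,\frac{\bar w}{\bar\epsilon}\,\partial_z+\big(b\bar\epsilon\,\partial_z\bar N+4\pi z^3\bar Nb^{-1}\bar\jmath\,\bar w\big)\partial_{\bar w}.\tag{2.12}$$

We denote by $c$ the collection $(\mu,N,T)$ for bounded $r$, and $(m,\bar N,\bar T)$ for large $r$. In both regions, the coefficients of $X$ are smooth functions of $c$ and of the point in phase space.

## 3 The initial-boundary value problem

*Phase space* is the bundle of future directed null vectors, with $p=0$ excluded. It extends to $\mathcal I$ through the rescaled momenta $r^2p$. The *grazing set* $\mathcal G$ consists of the null vectors tangent to $\mathcal I$. The *reflecting boundary condition* states that, on $\mathcal I$, the function $f$ is even in the normal component of the momentum.

A smooth vector field on phase space is *homogeneous* if it is invariant under dilations of $p$. Derivatives of $f$ are always taken along such fields.

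**Definition 3.1.** A pair $(g,f)$ is *smooth* if $g$ and $f$ are smooth in the Cartesian coordinates $((u+v)/2,\mathbf x)$ and their momenta, axis included, and if over compact sets $f$ has bounded support and bounded derivatives of every order. It is *smooth up to $\mathcal I$* if $z$, $V$ and $f$ extend smoothly to $\mathcal I$, with $z=0$, $dz\ne0$ and $V>0$ there.

Thus $f$ need not vanish near $p=0$, but nothing is required or asserted at $p=0$ itself. We work in the strip $\{0\le u\le v\le u+v_{\mathcal I}\}$, with axis $\{u=v\}$, conformal infinity $\mathcal I=\{v=u+v_{\mathcal I}\}$ and initial cone $\mathcal C=\{u=0\}$.

**Definition 3.2.** Initial data $(r,\Omega^2,f)|_{\mathcal C}$ are *smoothly compatible* if they are induced by a pair $(\tilde g,\tilde f)$, defined for small $u\geq0$, such that:

1. $(\tilde g,\tilde f)$ is smooth up to $\mathcal I$;
2. it satisfies (1.1) to infinite order on $\mathcal C$;
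3. near $\mathcal I$, $\tilde f$ solves the Vlasov equation of $\tilde g$ with the reflecting boundary condition.

*Remark.* This is Definition 3.5 of [14], with smoothness understood as in Definition 3.1. There, bounded support is imposed only on $\mathcal C$. This makes no difference, since Condition 3 will be used only through (4.1) below, which survives a cut-off at large momenta.

**Definition 3.3.** A *development* is a smooth solution of (1.1) on a relatively open past subset of the strip containing $\mathcal C$, which induces the given data and satisfies the reflecting boundary condition. Up to $\mathcal I$, we require $z,V\in C^2$ and $f$ locally Lipschitz, with $z=0$, $dz\neq0$ and $V>0$ on $\mathcal I$.

This class contains the developments considered in [14].

## 4 Well-posedness and the maximal development

### 4.1 The local result

**Theorem 4.1.** *Smoothly compatible data have a development on $\{0\le u<u_*\}$ for some $u_*>0$. It is smooth up to $\mathcal I$ if $f|_{\mathcal C}$ vanishes to infinite order at $\mathcal G$. Any two developments of the same data agree on the intersection of their domains.*

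Theorem 1.1 follows by taking the union of all developments, or of all those which are smooth up to $\mathcal I$.

### 4.2 The approximate solution

We call a function *flat* if it vanishes to infinite order on $\mathcal C$. Flat functions are extended by zero to the past of $\mathcal C$. The approximate solution is extended there in any smooth, spherically symmetric way.

On $\mathcal C$ we have $\partial_vr>0$, because $V^{-1}\partial_vz$ is nondecreasing by (2.4) and negative at $\mathcal I$. Hence there is a spacelike field $\xi=\xi^v\partial_v-\partial_u$ near $\mathcal C$ with $\xi r>0$: take $\xi^v$ large in the middle, and $\xi$ parallel to $\nabla r$ near both ends of $\mathcal C$. Let $t$ be constant along $\xi$, with
$$t=\arctan r\quad\text{on }\mathcal C .$$
Near the vertex, we do this on the quotient reflected to $r<0$, continuing $\mathcal C$ as a smooth curve. The integral curves of $\xi$ are symmetric, so $t$ is even in $r$ and hence smooth on the axis. The coordinates $(t,r)$ define a function $U$, which vanishes near both ends. It stays fixed from now on.

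Since $\tilde g$ solves the equations only on $\mathcal C$, its mass could be unbounded along $\mathcal I$. We correct this as follows. Near $\mathcal I$, the form $\theta=-4\pi(\bar\rho\,dz+\bar Nb\bar\jmath\,dt)$ is smooth and $d\theta$ is flat. Its pullback to $\mathcal I$ vanishes by the reflecting condition. Let $M$ be the limit of $m$ along $\mathcal C$, and put $\tilde m=M+\int\theta$, integrating from $\mathcal I$ along the curves $t-\arctan r=\text{const}$. Then $d\tilde m-\theta$ is flat, so $\tilde m$ has the same Taylor series on $\mathcal C$ as the mass of $\tilde g$. We patch the two with a cut-off, which changes $\tilde g$ by flat terms.

We now have $(\tilde c,\tilde f)$, smooth up to $\mathcal I$, which solves (2.6)–(2.8) and $\zeta=0$ up to flat errors. Moreover, $\tilde m=M$ on $\mathcal I$, and
$$\tilde f|_{\mathcal I}\text{ is even in }\bar w,\qquad \partial_t\tilde f=0\ \text{ on }\mathcal G=\{z=\bar w=0\}.\tag{4.1}$$
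The second property is the Vlasov equation of Condition 3 evaluated on $\mathcal G$, where $\dot z=0$ and $\partial_{\bar w}\tilde f=0$.

### 4.3 Two estimates

Let $\eta=w/\epsilon$. The homogeneous vector fields tangent to both $\{z=0\}$ and $\mathcal G$ form a Lie algebra, which is finitely generated as a module. Fix generators $Z_i$, each even or odd under $\eta\mapsto-\eta$ near $\mathcal I$. Away from $\mathcal I$ they span all directions. Near $\mathcal G$ we may take
$$z\partial_z,\quad \eta\partial_\eta,\quad z\partial_\eta,\quad \partial_t,\quad\bar\epsilon\partial_{\bar\epsilon},\quad\text{and the angular derivatives}.$$

For a large constant $C_0$ and a small $a>0$, put $s=(t-\arctan r)e^{C_0t}$ and
$$\mathcal D_a=\{s\ge0\}\cap\big(\{s\le a\}\cup\{t\le2a\}\big),$$
$$|\phi|_k=\sum_{|I|\le k}|Z^I\phi|,\qquad \|\phi\|_k(t)=\sup_{\mathcal D_a\cap\{t'\le t\}}|\phi|_k .$$
The errors of the approximate solution are $O(a)$ in each of these norms. All constants below are independent of $a$.

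Suppose that $c-\tilde c$ is flat and small in $\|\cdot\|_1$. We have $X(t-\arctan r)\ge1-N(U+\Gamma)/(1+r^2)$. The right side vanishes on $\mathcal C$ and has a bounded $t$-derivative. So $Xs\ge0$ if $C_0$ is large, and past directed trajectories stay in $\mathcal D_a$ until they reach $\mathcal C$.

**The metric.** Given moments $T=\tilde T+\tau$, we define $c[\tau]$ as follows. Solve (2.6) inwards along each slice, starting with the value $\tilde m$ on $\mathcal C\cup\mathcal I$, and call the result $m_{\rm out}$. Fix a smooth function $\chi$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$, and set
$$m=m_{\rm out}+\chi(r/t)\,\Delta(t),\qquad \Delta(t)=-m_{\rm out}(t,0).\tag{4.2}$$
This makes sense: at a point of $\mathcal D_a$ with $r\le t/2$ we have $t\le2a$, so its slice reaches the axis. Finally, solve (2.7) inwards, starting with the value of the approximate solution.

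**Lemma 4.1.** *Let $\tau,\tau'$ be flat and smooth up to $\mathcal I$, with $\|\tau\|_1$, $\|\tau'\|_1$ and $a$ small. Then $c[\tau]-\tilde c$ is flat and smooth up to $\mathcal I$, and at each time*
$$\|c[\tau]-\tilde c\|_1\le C(\|\tau\|_1+a),\quad \|c[\tau]\|_k\le C_k(1+\|\tau\|_k),\quad \|c[\tau]-c[\tau']\|_0\le C\|\tau-\tau'\|_0,$$
*where $C_k$ depends on a bound for $\|\tau\|_{k-1}$.*

*Proof.* Fix a small $t_0$ such that $U=0$ for $t\le t_0$. There, $h=4\pi\rho-r^{-2}\partial_r\tilde m$ is smooth and flat, and
$$\mu-\tilde\mu=\chi\Big(\frac rt\Big)\int_0^1y^2h(t,y\mathbf x)\,dy-\Big(1-\chi\Big(\frac rt\Big)\Big)\int_1^8y^2h(t,y\mathbf x)\,dy .$$
The second integral may stop at $8$ because $h=0$ for $r\ge2t$. Derivatives of $\chi(r/t)$ of order $i$ are $O(t^{-i})$. Taylor's formula from $\mathcal C$ gives $|\partial^{k-i}h|\le Ct^i\|h\|_k$. Hence $\mu-\tilde\mu$ is smooth and flat, with $\|\mu-\tilde\mu\|_k\le C\|h\|_k$. The spatial gradient of $\log N$ is given by (2.10), and its pure time derivatives are obtained by radial integration.

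For $t\ge t_0/2$, the radius is bounded below. The differences between $(m,\bar N)$ and their approximate values solve a regular system of ordinary differential equations in $z$; see (2.11). It has zero initial values, and is forced by $\tau$ and the flat errors. Grönwall's inequality bounds the solution and its $t$-derivatives. The equations then give the remaining derivatives.

In both regions, the chain rule produces expressions which are affine in the derivatives of order $k$. This gives the three estimates. ∎

**The Vlasov field.** Let $Y=\eta\partial_z$, cut off to a neighbourhood of $\mathcal I$. Let $G=(z^2+\eta^2)^{1/2}$ near $\mathcal G$, extended as a positive dilation invariant function elsewhere. Note that $|G|_k\le C_kG$ and
$$G^2\partial_z=z\,(z\partial_z)+\eta Y,\qquad G^2\partial_\eta=z\,(z\partial_\eta)+\eta\,(\eta\partial_\eta)\quad\text{near }\mathcal G.\tag{4.3}$$
By (2.11), the coefficient of $\partial_{\bar w}$ in (2.12) has a factor $z$. Therefore
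$$X=a_0Y+\sum a_iZ_i,\tag{4.4}$$
where the $a_i$ are smooth functions of $c$ and of the point, and $a_0=-\bar Nb\ne0$. In particular, $G$ and the size of the (rescaled) momentum change by at most a bounded factor along trajectories. A trajectory outside $\mathcal G$ thus meets $\mathcal I$ transversally and finitely often. We continue it by reflection.

**Lemma 4.2.** *Let $X\phi=\sigma$, where $\phi$ satisfies the reflecting condition and all $Z^I\phi$ are continuous off $\mathcal G$. Along reflected trajectories outside $\mathcal G$, the function $|\phi|_k$ is continuous, and for $k\geq1$*
$$\frac d{dt}|\phi|_k\le C_k\big(|\phi|_k+|\sigma|_k\big)+C_k\|c\|_k\big(|\phi|_1+|\sigma|\big),\tag{4.5}$$
*where $C_k$ depends on a bound for $\|c\|_{k-1}$.*

*Proof.* On $\mathcal I$, each $Z^I\phi$ is even or odd in $\eta$, which gives the continuity. The field $[Y,Z_i]$ is tangent to $\mathcal G$. Its $\partial_z$-component is therefore a combination of $z$ and $\eta$, so it is itself a combination of $Y$ and the $Z_j$. Eliminating $Y$ by (4.4), we get
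$$[X,Z_i]=B_iX+\sum_jB_{ij}Z_j,$$
with coefficients which are smooth in $c$ and affine in its first $Z$-derivatives. Commute $k$ times. A derivative of $c$ of order $k$ then multiplies only $\sigma$ or a first derivative of $\phi$. ∎

### 4.4 Local existence and uniqueness: Proof of Theorem 4.1

**Step 1: The iteration.** Let $\psi_n=1-\chi(2^nG)$. These functions vanish near $\mathcal G$, and each $\|\psi_n\|_k$ is bounded uniformly in $n$. Starting from $\tau_0=0$, let $X_n$ be the field defined by $c[\tau_n]$, and solve
$$X_n\phi_n=-\psi_nX_n\tilde f,\qquad \phi_n|_{\mathcal C}=0,\qquad \tau_{n+1}=T[\phi_n],$$
with the reflecting condition.

The source is smooth and flat, and vanishes near $\mathcal G$. The function $\phi_n$ is its integral along past trajectories, which we may continue to a fixed time before $\mathcal C$. The relevant reflections are transversal, so $\phi_n$ is smooth up to $\mathcal I$. It vanishes to the past of $\mathcal C$, so it is flat. While $\|\tau_n\|_1$ is small, the momentum support of $\phi_n$ lies in a fixed ball, and $\|\tau_{n+1}\|_k\le C\|\phi_n\|_k$.

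Lemmas 4.1 and 4.2 give
$$\|\phi_n\|_1(t)\le Ca+C\int_0^t\|\tau_n\|_1 .$$
By induction, $\|\tau_n\|_1\le Cae^{Ct}$. Since $t$ is bounded on $\mathcal D_a$, the smallness persists if $a$ is small, and we fix such an $a$. For $k\ge2$, once the norms of order $k-1$ are uniformly bounded, the same lemmas give
$$\|\phi_n\|_k(t)\le C_k+C_k\int_0^t\|\tau_n\|_k .$$
So all norms are bounded uniformly in $n$, on the same domain. By (4.4) and the commuted equations, so are the functions $YZ^I\phi_n$.

Next, (2.12) and (4.1) imply
$$|X_n\tilde f|_k\le C_kG.\tag{4.6}$$
Thus $(\psi_n-\psi_{n-1})X_n\tilde f=O(2^{-n})$. Subtracting consecutive equations, we find
$$\|\phi_n-\phi_{n-1}\|_0(t)\le C2^{-n}+C\int_0^t\|\phi_{n-1}-\phi_{n-2}\|_0 .$$
Summing in $n$ and applying Grönwall's inequality, we see that $\phi_n$ converges uniformly to some $\phi$. By (4.3) and the Arzelà–Ascoli theorem, each $Z^I\phi_n$ converges locally uniformly off $\mathcal G$.

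The limit $f=\tilde f+\phi$, $c=c[T[\phi]]$ is smooth for $r<\infty$, and all its norms are finite. It satisfies (2.7), (2.8), (4.2) and the reflecting condition. It differs from $(\tilde c,\tilde f)$ by flat terms, and $f\ge0$ by transport from $\mathcal C$.

**Step 2: The constraint.** By (4.2), $\zeta_r=\Delta(t)\,\partial_r[\chi(r/t)]$. The component $\zeta_t$ vanishes on $\mathcal C$ by flatness, and on the axis because $m=0$ there. Integrating (2.9) over a slice with $t\le2a$ gives $|\Delta'|\le C|\Delta|$. Since $\Delta(0)=0$, we conclude that $\Delta=0$ and $\zeta_r=0$.

Now (2.9) is a linear homogeneous equation for $\zeta_t$ along each slice. Near $\mathcal I$ it says that $\zeta_t=\partial_tm+4\pi\bar Nb\bar\jmath$ is constant. This expression tends to zero as $z\to0$, because $m=M$ and $\bar\jmath=0$ on $\mathcal I$. Every slice ends on $\mathcal C\cup\mathcal I$, so $\zeta=0$. By Lemma 2.1, we have solved (1.1).

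**Step 3: Regularity at $\mathcal I$.** All derivatives of $c$ along $\partial_t$ and $z\partial_z$ are bounded. By the first equation in (2.11), $z^3m$ therefore has bounded derivatives up to order four, while $z^2m$ and $z^3\bar P$ have bounded derivatives up to order three. Hence $b$, $\bar N$ and all their $t$-derivatives are $C^3$ up to $\mathcal I$.

By (4.5), (4.6) and the near constancy of $G$ along trajectories, $|\phi|_1\le CG$. Then (4.4) gives $|Y\phi|\le CG$. By (4.3), $f$ is Lipschitz.

Suppose now that $f|_{\mathcal C}$ vanishes to infinite order at $\mathcal G$. Since $X$ is transversal to $\mathcal C$ there, $|f|_k=O(G^\infty)$ on $\mathcal C$ for every $k$. By (4.5), this holds everywhere. Let $\mathcal A_i$ be the class of functions $h$ such that $\partial^IZ^Jh=O(G^\infty)$ for $|I|\le i$ and all $J$, where $\partial$ stands for arbitrary homogeneous fields. We have shown that $f\in\mathcal A_0$.

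If $f\in\mathcal A_i$, the corresponding derivatives of $c$ are bounded by (2.11). So $Z_jf$ and, by (4.4), $Yf$ belong to $\mathcal A_i$. Division by $G^2$ preserves $\mathcal A_i$, and (4.3) gives $f\in\mathcal A_{i+1}$. Thus $f$ and $c$ are smooth up to $\mathcal I$.

**Step 4: Double null coordinates.** Let $L_\pm=\partial_t+N(U\pm\Gamma)\partial_r$, and let $\tilde u,\tilde v$ be the original null coordinates of $\tilde g$. Set $u=\tilde u+u'$ and $v=\tilde v+v'$, where
$$L_+u'=-L_+\tilde u,\qquad L_-v'=-L_-\tilde v,\qquad u'=v'\ \text{ on the axis and on }\mathcal I,$$
and $u'=v'=0$ to the past of $\mathcal C$. The sources are flat, so $u',v'$ are flat. They are smooth for $z>0$, also after reflection, because all $t$-derivatives of the coefficients are continuous up to $\mathcal I$. By Step 3, they are $C^3$, respectively smooth, up to $\mathcal I$.

Near the axis, the two equations form a single smooth equation for $r\in\mathbb R$, with $u(t,r)=v(t,-r)$. So $u+v$ is even in $r$, and hence smooth in $(t,\mathbf x)$. Near $\mathcal C$, the functions $u,v$ are coordinates, and we obtain the required development.

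**Step 5: Uniqueness.** Restrict two developments to the compact past of a point in their common domain. Suppose that they agree for $u\le u_0$, where $u_0\geq0$. It suffices to show that they agree slightly beyond $u_0$.

*Near the axis.* Describe both solutions in the gauge $U=0$, with $t=\arctan r$ on the cone $\{u=u_0\}$. On this cone, (2.4) is a linear equation for $m$ with coefficients given by the common data. So $m$, $N=(1+r^2)/\Gamma$ and $f(\mathbf x,\mathbf w)$ agree there. By (2.10), $\|c-c'\|_0\le C\|f-f'\|_0$. Since $X(f-f')=(X'-X)f'$, Grönwall's inequality shows that the solutions agree near the vertex. The functions $u,v$ are determined by the metric and by $v$ on the cone, so they agree as well.

*Away from the axis.* It remains to treat a thin region $\{u_0\le u\le u_0',\ v\ge v_0\}$ with $u_0'<v_0$, on whose two past edges the solutions agree. Differentiating $z=0$ twice along $\mathcal I$ and using (2.3) and (2.4), we get
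$$\partial_vz=-\partial_uz,\qquad\partial_vV=\partial_uV\qquad\text{on }\mathcal I .$$
In particular, the even extension of $V$ across $\mathcal I$ is $C^{1,1}$, so the reflected Hamiltonian flow is well defined.

Let $D(y)$ be the supremum over $\{u+v\le y\}$ of the differences of $\log V$, $z$, their first derivatives, $m$ and $f(u,v,p_x,l)$. It also bounds the differences of $r^2T_{ab}$. Integrate (2.3) along reflected null segments, the equation for $m$ in (2.4) from $v=v_0$, and the Vlasov equation along reflected geodesics. All coefficients are bounded and $f'$ is Lipschitz, so $D(y)\le C\int^yD$. Hence $D=0$. ∎

## 5 An extension principle along the axis

Let $\mathcal T=\{u_1\le u\le v\le u_2\}$ and $q=(u_2,u_2)$.

**Theorem 5.1.** *Let $\Lambda\in\mathbb R$, and let $(g,f)$ be a smooth solution of (1.1) on a neighbourhood of $\mathcal T\setminus\{q\}$ in $\{u\le v\}$. Assume that*
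$$\limsup_{(u,v)\to q}\frac{2m}r<\frac13,\qquad\text{and, if }\Lambda>0,\qquad\limsup_{(u,v)\to q}\,(1-A)<\frac13 .$$
*Then, after shrinking that neighbourhood, the solution extends smoothly to a neighbourhood of $\mathcal T$.*

*Remark.* The local support bound in Definition 3.1 follows by transport from bounded support on $\{u=u_1\}$. No bound is assumed as $q$ is approached.

*Proof.* After increasing $u_1$, we have $2m/r\le\delta$ and $A\ge1-\delta$ on $\mathcal T\setminus\{q\}$, with $0<\delta<1/3$. Put $\lambda=\partial_vr$ and $\nu=-\partial_ur$. Since $4\lambda\nu=A\Omega^2$, both are positive, and $r\le r_1\doteq r(u_1,u_2)$. Set
$$T_+=\frac{r^2T_{vv}}{\lambda^2},\qquad T_-=\frac{r^2T_{uu}}{\nu^2},\qquad T_0=\frac{r^2T_{uv}}{\lambda\nu}.$$
The equations (2.4) become
$$\partial_vm=2\pi A\lambda(T_++T_0),\qquad-\partial_um=2\pi A\nu(T_-+T_0),\tag{5.1}$$
$$\partial_v\log\frac\nu A=\frac{4\pi\lambda}rT_+,\qquad-\partial_u\log\frac\lambda A=\frac{4\pi\nu}rT_-.\tag{5.2}$$
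In particular, $m\ge0$ and $A\sim1$. When estimating the support of $f$, it suffices to consider geodesics with $l>0$.

**Step 1: First bounds** (following [14]). By (5.1), (5.2) and an integration by parts,
$$0\le\log\frac\lambda A(u_1,v)-\log\frac\lambda A(u,v)\le\frac1{1-\delta}\Big(\delta+\int_{u_1}^u\frac{2m}{r^2}\,\nu\,du'\Big).\tag{5.3}$$
Hence $r^\kappa\lesssim\lambda\lesssim1$, where $\kappa=\delta/(1-\delta)<1/2$.

Since $6m\le r$, equation (2.3) gives $\partial_v\log V\le\partial_v\log V(u_1,v)\le C$. Along geodesics, $d\log(\Omega^2p^u)=\partial_v\log V\,dv$. So $\Omega^2p^u\lesssim1$ on the support of $f$. At a point of a geodesic where $\dot r=\lambda p^v-\nu p^u\le0$, we therefore have
$$\frac{l^2}{r^2}=\Omega^2p^up^v\le\frac{A\,(\Omega^2p^u)^2}{4\lambda^2}\lesssim r^{-2\kappa}.$$
The same bound holds on $\{u=u_1\}$. The minimum of $r$ over the past of any point of the geodesic is attained at a point of one of these two kinds. Thus $l\lesssim r^{1-\kappa}$ on the whole support. As $f$ is bounded, (2.5) yields
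$$T_+\lesssim r^{2\beta},\qquad\beta=1-2\kappa>0.\tag{5.4}$$

**Step 2: The improved mass bound.** By (2.5) and the Cauchy–Schwarz inequality, $T_0^2\le T_+T_-$. Hence
$$T_0\le yT_-+\frac{T_+}{4y},\qquad\text{where } y=\tfrac12(r/r_1)^\beta .$$
By (5.1) and (5.4), the future directed field $W=\lambda^{-1}\partial_v+y\nu^{-1}\partial_u$ satisfies
$$Wr=1-y\ge\tfrac12,\qquad Wm\le2\pi A\,(T_++T_0-yT_-)\lesssim r^\beta .$$
Its past integral curves end on the axis or on $\{u=u_1\}$, where $m\lesssim r^3$. Therefore $m\lesssim r^{1+\beta}$.

The integral in (5.3) is now bounded, so $\lambda\sim1$. Step 1 then applies with $\kappa=0$ and gives $l\lesssim r$. Integrating the first equation in (5.2) from the axis, where $\nu=\lambda$, we also get $\nu\sim1$.

**Step 3: The momentum support.** Let $E=\lambda p^v+\nu p^u$, and let $Q(u)$ be its supremum on the support of $f$ over $\mathcal T\cap\{u'\le u\}$. By (2.5), $T_-\lesssim r^2Q^2$. The geodesic equation and (2.1) give
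$$\dot E=\frac{4\pi}r\big(T_-(\nu p^u)^2-T_+(\lambda p^v)^2\big).$$
Moreover, $\nu p^uE=Al^2/(4r^2)+(\nu p^u)^2\lesssim1$. Hence $d(E^2)/du\lesssim Q^2$, and $Q$ is bounded by Grönwall's inequality.

**Step 4: Derivatives.** Use the gauge $U=0$, with $t$ equal to proper time on the axis. Since $\lambda,\nu\sim1$, the point $q$ is reached at a finite time $t_2$. For $t_1$ close to $t_2$, the part of $\mathcal T\setminus\{q\}$ with $t\geq t_1$ is
$$\mathcal K=\{t_1\le t<t_2,\ r\le R(t)\},\qquad R'=-N\Gamma .$$
Here $\epsilon=E/\Gamma$ is bounded on the support of $f$. So $T$ is bounded and, by (2.10), so are $\mu$ and $\log N$.

The first derivatives of $f$ are controlled by geodesic deviation, as in [16]. Consider the orthonormal frame defining $\mathbf w$. Its connection coefficients are bounded, being given by $e(\log N)$, $K$ and $(\Gamma-1)/r$. The curvature is bounded too, being linear in $\mu$, $\Lambda$ and $T$. For a Jacobi field $J$, the quantity $|J|+|\nabla_pJ|/\epsilon$ therefore changes by at most a bounded factor along a null geodesic. This quantity is comparable to the length of the corresponding variation in phase space, and the derivative of $f$ along that variation is conserved. Hence $\|f\|_1$ is bounded on $\mathcal K$.

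For $k\ge2$, equation (2.10) gives $\|c\|_k\le C_k(1+\|f\|_k)$. By (4.5), Grönwall's inequality and induction, all derivatives of $c$ and $f$ are bounded on $\mathcal K$.

**Step 5: The extension.** A bounded Lipschitz domain has a linear extension operator which is bounded on every $W^{k,\infty}$ [18, Chapter VI]. Apply it to $\mu$, $N$ and $f$ on $\mathcal K\subset\mathbb R^4$, with $\mathbf w$ as a parameter. Average over rotations, and patch the result with the given solution near $t=t_1$. We obtain a smooth approximate solution whose errors vanish on $\mathcal K$ and near $t=t_1$.

Extend $R$ smoothly past $t_2$, and run the iteration of Section 4.4 on
$$\mathcal K_a=\{t\ge t_1,\ (r-R(t))e^{C_0t}\le a\}.$$
Now every slice reaches the axis and there is no conformal boundary. So we integrate (2.10) from the axis, omit both cut-offs, and set $\phi_n=0$ at $t=t_1$. The iterates agree with the given solution on $\mathcal K$ and near $t_1$. As before, $\mathcal K_a$ is then a past set for large $C_0$. The errors are $O(a)$, and the iteration converges. In the limit $\zeta_r=0$, and $\zeta_t=0$ follows from (2.9) and its vanishing on the axis.

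We thus have a smooth solution on a neighbourhood of $q$. Continue $u,v$ along its radial null geodesics, with $u=v$ on the axis. By the uniqueness argument away from the axis in Section 4.4, it agrees with the given solution near $\{v=u_2\}\setminus\{q\}$. ∎

## Appendix A. Failure of smoothness at the grazing set

**Proposition A.1.** *There is a smoothly compatible initial data set, with bounded support in phase space and with $l$ bounded away from zero on that support, which has no development that is smooth up to $\mathcal I$.*

*Proof.* We take $\Lambda=-3$ and $U=0$.

**Step 1: The data.** Fix $0\le\Phi\in C_c^\infty((0,\infty)^2)$ with $\partial_1\Phi(1,1)\ne0$. For a static metric, $\Phi(\bar N\bar\epsilon,l)$ solves the Vlasov equation and has $j=0$. With this ansatz, (2.11) is a regular system for $(m,\bar N)$, whose matter terms vanish for large $\bar N$. Start it near the axis from the AdS values $m=0$, $\bar N=\sqrt{1+z^2}$. After replacing $\Phi$ by a small multiple, we obtain a static solution $(m^0,N^0,f^0)$ which is smooth up to $\mathcal I$ and has total mass $M>0$.

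Rescale $t$ and the first argument of $\Phi$ so that $\bar N^0=1$ on $\mathcal I$. Then $\Phi_1\doteq\partial_1\Phi(1,1)$ is still nonzero. Let $\mathcal C$ be the cone reaching $\mathcal I$ at $t=0$.

Choose $z_n\downarrow0$ rapidly, and a smooth nondecreasing $H(z)$ which vanishes to infinite order at $0$ and equals a constant $H_n>0$ on $[z_n/n,nz_n]$. On $\mathcal C$, put $f=f^0+f^1$, where near $\mathcal I$
$$f^1=H(z)\,\Psi(\bar w,l),\qquad 0\le\Psi\in C_c^\infty((0,\infty)^2),\quad\Psi\not\equiv0 .$$
Cut $f^1$ off close to $\mathcal I$, and add a small negative bump further in, where $f^0>0$, so that $\int_{\mathcal C}r^2(\rho-j)[f^1]\,dr=0$. Define $m$ on $\mathcal C$ by $dm=4\pi r^2(\rho-j)\,dr$, and $N$ by $N\Gamma=N^0\Gamma^0$.

The cone is transversal to $\partial_r$ and, on the support of $f$, to $X$. So (2.6)–(2.8) determine all transversal derivatives on $\mathcal C$ by differentiation alone. These equal the static ones near the axis, and agree with them to infinite order at $z=0$. Since $\zeta=0$ on $\mathcal C$, Lemma 2.1 shows that they solve (1.1) to infinite order. By Borel's lemma, they are realised by a pair which equals the static solution near the axis and agrees with it to infinite order along $\mathcal I$.

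The geodesic spray of this metric has the form (4.4). The error in its Vlasov equation vanishes to infinite order on $\mathcal C\cup\mathcal I$. We remove it by solving the linear transport equation with reflection, and the correction is smooth up to $\mathcal I$ by Steps 1 and 3 of Section 4.4. Finally, let $u$ be proper time on the axis. Choose $v$ increasing along $\mathcal C$, with its germs at the two ends fixed by $v=u$ on the axis and $v=u+v_{\mathcal I}$ on $\mathcal I$. The data are then smoothly compatible.

**Step 2: A consequence of smoothness.** Suppose that a development is smooth up to $\mathcal I$. By uniqueness, it agrees near $\mathcal C$ with the solution of Section 4. The passage to the coordinates $(t,z)$ is smooth, and $m=M$, $\bar N=1$ on $\mathcal I$. The function $F=f-f^0$ vanishes to infinite order at $t=z=0$. We claim that, for small $t\ge0$,
$$B(t)\doteq4\pi\,(3\bar\rho-\bar P)[F]\big|_{z=0}=0.\tag{A.1}$$

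On $\mathcal I$, equation (2.12) reads $\partial_tf=\eta\,\partial_zf$. So $\partial_zf$ is odd in $\bar w$, and $\bar\jmath=\partial_z\bar\rho=\partial_z\bar P=0$ there. By (2.11),
$$\partial_z\log(\bar N/\bar N^0)=Bz^3+O(z^5).$$
Fix $l=1$, put $\xi=-\bar w$, and write $O_k$ for terms of order at least $k$ in $(z,\xi)$. With $\mathcal L=\partial_t+\xi\partial_z-z\partial_\xi$, we have
$$X=\mathcal L+3Mz^2\partial_\xi+O_3\partial_z+O_3\partial_\xi,\qquad XF=-Xf^0=\Phi_1Bz^3\xi+O_6 .$$
Let $F_k$ be the homogeneous Taylor polynomial of $F$ of degree $k$ in $(z,\xi)$. Uniqueness for ordinary differential equations gives $F_0=\dots=F_3=0$. Therefore
$$\mathcal LF_4=\Phi_1Bz^3\xi,\qquad \mathcal LF_5=-3Mz^2\partial_\xi F_4 .$$

Write $F_4=\sum x_iz^{4-i}\xi^i$ and $F_5=\sum y_iz^{5-i}\xi^i$, and put $x=x_4$. All these coefficients vanish to infinite order at $t=0$. The terms with $\xi^4,\xi^3,\xi^2$ in the first equation give
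$$x_3=-x',\qquad x_2=\tfrac12x''+2x,\qquad x_1=-\tfrac16x'''-\tfrac53x',$$
and the term with $z^4$ gives $x_0'=x_1$. The second equation reads
$$y_i'+(6-i)y_{i-1}-(i+1)y_{i+1}=-3M(i+1)x_{i+1}.$$
The reflecting condition forces $y_5=0$. The cases $i=5,4,3,2,0$ then give
$$y_4=y_3=0,\qquad y_2=-4Mx,\qquad y_1=\tfrac{13}4Mx',\qquad y_0=M\big(\tfrac12x''+\tfrac{33}4x\big).$$
The remaining case $i=1$ becomes $\frac{35}4M(x''+7x)=0$. Hence $x=0$ and $F_4=0$, which proves (A.1).

**Step 3: The contradiction.** Near $t=z=0$, trajectories meeting the support of $f$ or $f^0$ have $|\dot z|\le\kappa$ for some $\kappa<1$. Consider the part of the development where $z\le\kappa(z_n-t)$. It contains the pasts of these trajectories and has diameter $O(z_n)$.

For large $n$, we have $F\ge0$ and $|F|+|c-c^0|\lesssim H_n$ on its intersection with $\mathcal C$. Integrating (2.11) from $\mathcal C\cup\mathcal I$, we get
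$$|XF|=|(X^0-X)f^0|\lesssim|c-c^0|\lesssim H_n+\sup|F| .$$
It follows that $\sup|F|\lesssim H_n$, and that $F$ changes by $O(z_nH_n)$ along each trajectory. So $F\ge-Cz_nH_n$ at the point $(t,z)=(z_n,0)$, for all momenta.

A trajectory arriving there with momentum in the support of $\Psi$ left $\mathcal C$ at $z\sim z_n$. For such momenta, $F=H_n(\Psi+o(1))$. The weight $3\bar\epsilon-\bar w^2/\bar\epsilon$ defining $B$ is positive. Hence $B(z_n)>0$ for large $n$, contradicting (A.1). ∎
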